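\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\VRep}{VRep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Par}{par}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathcal{B}}

\title[Dowling geometries and relative duality]{Kazhdan--Lusztig polynomials of Dowling geometries via relative duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

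\begin{document}

\begin{abstract}
Ferroni and Larson showed that the coefficients of the equivariant Kazhdan--Lusztig and $Z$-polynomials of a Dowling geometry are permutation representations on group-labeled quasi series-parallel matroids. We give a simpler proof. One involution, matroid duality relative to a flat, replaces the classification of flats, the identification of contractions, and the comparison of stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomial $P_{\M}(t)$ of a loopless matroid $\M$ was defined by Elias, Proudfoot, and Wakefield \cite{EPW}, in analogy with the theory for Coxeter groups. It equals $1$ in rank zero. In positive rank, it is the only polynomial of degree less than $\frac12\rk(\M)$ for which the \emph{$Z$-polynomial}
\[
Z_{\M}(t)=\sum_{F\text{ flat}}t^{\rk(F)}P_{\M/F}(t)
\]
is palindromic of degree $\rk(\M)$ \cite{PXY,BV}. When a finite group acts on $\M$, the coefficients of both polynomials lift to virtual representations \cite{GPY,PXY}; see Definition~\ref{def:KL}.

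For braid matroids, Ferroni and Larson \cite{FL24} found that these coefficients count quasi series-parallel matroids. In \cite{FL26} they extended this, equivariantly, to all Dowling geometries.

\subsection*{Main result}

This paper gives a simpler proof of the main theorem of \cite{FL26}. Fix a finite group $G$ and an integer $n\ge0$. For functions $\phi,\psi\colon[n]\to G$ and a subset $A\subseteq[n]$, write
\[
\phi\sim_A\psi\qquad\text{if $\phi|_A=g\cdot\psi|_A$ for some $g\in G$.}
\]
This equivalence relation passes to subsets of $A$, and it always holds if $|A|=1$.

Let $\B$ be a set of disjoint nonempty subsets of $[n]$, called \emph{blocks}. We write $[\B,\phi]$ for the class of the pair $(\B,\phi)$, where $\phi$ is identified with $\psi$ if $\phi\sim_A\psi$ for every block $A$. These classes are ordered by merging and discarding blocks:
\begin{equation}\label{eq:order}
[\B,f]\le[\B',\phi]\iff
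\begin{cases}
\text{each block of $\B'$ is a union of blocks of $\B$, and}\\
\text{$\phi\sim_Af$ for each $A\in\B$ lying in a block of $\B'$.}
\end{cases}
\end{equation}
By \cite[Theorem~3]{Dowling}, they form the lattice of flats of a simple matroid, the \emph{Dowling geometry} $\Q_n(G)$. A flat with $k$ blocks has rank $n-k$. Let $\Gamma$ be the image of $(G\wr\mathfrak S_n)\rtimes\Aut(G)$ in $\Aut(\Q_n(G))$; see Section~\ref{ssec:aut}. It is the whole automorphism group if $G$ is nontrivial and $n\ge3$ \cite{Bonin}.

Similarly, for a matroid $\M$ on $[n]$, the \emph{$G$-labeled matroid} $[\M,\phi]$ is the class of the pair $(\M,\phi)$, where $\phi$ is identified with $\psi$ if $\phi\sim_C\psi$ for every connected component $C$ of $\M$. We denote by $\mathcal A_G(n,r)$ the set of those $[\M,\phi]$ with $\M$ quasi series-parallel of rank $r$, and by $\mathcal S_G(n,r)$ the subset where $\M$ is also simple.

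\begin{theorem}[{\cite[Theorem~1.1]{FL26}}]\label{thm:main}
For every $i$, the coefficients of $t^i$ in $P^\Gamma_{\Q_n(G)}(t)$ and in $Z^\Gamma_{\Q_n(G)}(t)$ are the permutation representations of $\Gamma$ on $\mathcal S_G(n,n-i)$ and on $\mathcal A_G(n,n-i)$, respectively.
\end{theorem}

We keep three ideas of Ferroni and Larson \cite{FL24,FL26}: matroids are sorted by their parallel classes, palindromicity comes from duality, and the degree condition comes from a rank bound. We also state the result at all flats at once, as Cheng and Liu do in their nonequivariant theorem on deletions of projective geometries \cite[Theorem~1.1]{CL}.

The new ingredient is Proposition~\ref{prop:dual}, which dualizes a labeled matroid relative to a flat while leaving its labels alone. With it, $n$ stays fixed throughout the proof, so labelings and group actions never have to be transported to a smaller Dowling geometry. That transport makes up most of the proof in \cite{FL26}; Section~\ref{sec:final} lists the steps which disappear. No result of \cite{FL24,FL26,CL} is assumed.

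\section{Background}

We refer to \cite{Oxley} for matroid theory. We write $\Par(\M)$ for the set of parallel classes of $\M$; these partition the set of nonloops.

\subsection{(Quasi) series-parallel matroids}\label{ssec:qsp}

A matroid $\M$ is a \emph{parallel extension} of $\M\setminus e$ if $e$ lies in a two-element circuit, and a \emph{series extension} of $\M/e$ if $e$ lies in a two-element cocircuit. The matroids built from a one-element matroid by such extensions are called \emph{series-parallel}, and their direct sums are called \emph{quasi series-parallel}.

It is classical that a matroid is quasi series-parallel exactly when neither $\U_{2,4}$ nor the graphic matroid $\K_4$ occurs as a minor \cite[Theorem~7.6]{Brylawski}. Both are self-dual and simple. Hence the class is closed under duality, and under adding or deleting loops and parallel elements. The only other fact we need is the following form of the rank bound \cite[Proposition~2.10]{FL24}.

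\begin{proposition}\label{prop:bound}
If $\M$ is quasi series-parallel of rank $r>0$, then $|\Par(\M)|<2r$.
\end{proposition}

\begin{proof}
Both sides add over components and vanish on a loop, so we may take $\M$ to be series-parallel. The case $r=1$ is clear. For $r\ge2$, induct on the number of extensions. A parallel extension changes neither side. If the last step is a series extension of $\M/e$ with cocircuit $\{e,e'\}$, then $e$ is a coloop of $\M\setminus e'$, so $\M\setminus\{e,e'\}=(\M/e)\setminus e'$. Thus $|\Par(\M)|\le|\Par(\M/e)|+2<2(r-1)+2$.
\end{proof}

\subsection{Automorphisms}\label{ssec:aut}

An element $w=((g_1,\dotsc,g_n),\sigma,\alpha)$ of $(G\wr\mathfrak S_n)\rtimes\Aut(G)$ acts on functions $[n]\to G$ by $(w\phi)(\sigma(i))=\alpha(\phi(i))g_i$. If $\phi=g\cdot\psi$ on $A$, then $w\phi=\alpha(g)\cdot w\psi$ on $\sigma(A)$. So $w$ acts on flats and on labeled matroids by
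\begin{equation}\label{eq:action}
w[\B,\phi]=[\sigma\B,w\phi],\qquad w[\M,\phi]=[\sigma\M,w\phi].
\end{equation}
If $w$ fixes every flat $[\{A\},\phi]$, then $\sigma$ is the identity and $w\phi\sim_A\phi$ for all $A$ and $\phi$. Hence the second action also factors through $\Gamma$.

\subsection{Equivariant Kazhdan--Lusztig polynomials}

For a finite group $H$, we write $\VRep(H)$ for its ring of virtual representations and $H_F$ for the stabilizer of $F$. We use the same definition as \cite{FL26}, which comes from \cite[Appendix~A]{BHMPW}.

\begin{definition}\label{def:KL}
The polynomials $P^H_{\M}(t),Z^H_{\M}(t)\in\VRep(H)[t]$, for all actions of finite groups $H$ on loopless matroids $\M$, are determined by the following conditions, in which $k=\rk(\M)$.
\begin{enumerate}[\normalfont(i)]
\item For $k=0$, $P^H_{\M}(t)$ is the trivial representation.
\item For $k>0$, $P^H_{\M}(t)$ has degree less than $k/2$.
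\item With $F$ running over representatives of the $H$-orbits of flats,
\[
Z^H_{\M}(t)=\sum_Ft^{\rk(F)}\Ind_{H_F}^HP^{H_F}_{\M/F}(t)
\qquad\text{and}\qquad
Z^H_{\M}(t)=t^kZ^H_{\M}(t^{-1}).
\]
\end{enumerate}
\end{definition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\Q=\Q_n(G)$ and $X=\bigsqcup_r\mathcal A_G(n,r)$. Each parallel class lies in a connected component, so
\[
\pi[\M,\phi]=[\Par(\M),\phi]
\]
is a well-defined map from $X$ to the flats of $\Q$. It is $\Gamma$-equivariant by \eqref{eq:action}. For a flat $F$, set
\[
X_F=\{x\in X:\pi(x)=F\},\qquad X_{\ge F}=\{x\in X:\pi(x)\ge F\}.
\]

\begin{proposition}\label{prop:dual}
If $F$ is a flat with $k$ blocks, then $X_{\ge F}$ has a $\Gamma_F$-equivariant involution which sends elements of rank $r$ to elements of rank $k-r$.
\end{proposition}

\begin{proof}
Write $F=[\B,f]$. Given a matroid $\N$ with ground set $\B$, form a matroid $\N_{\B}$ on $[n]$ by replacing each nonloop $A$ of $\N$ with the elements of $A$, placed in parallel, and making all other elements loops. Then $\N\mapsto\N_{\B}$ is a rank-preserving bijection onto the matroids whose parallel classes are unions of blocks; its inverse restricts to one element of each block. By Section~\ref{ssec:qsp}, $\N_{\B}$ is quasi series-parallel if and only if $\N$ is.

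By \eqref{eq:order}, $X_{\ge F}$ consists of the $[\N_{\B},\phi]\in X$ with $\phi\sim_Af$ for each nonloop $A$ of $\N$. The labels of loops can be changed freely, so we may take $\phi=f$ on the remaining blocks. Thus
\[
X_{\ge F}=\bigl\{[\N_{\B},\phi]:\text{$\N$ is quasi series-parallel and $[\B,\phi]=F$}\bigr\}.
\]
On such representatives, define the involution by
\[
[\N_{\B},\phi]\longmapsto[(\N^*)_{\B},\phi].
\]

To see that this is well defined, suppose that $[\B,\phi]=[\B,\psi]=F$. Loops aside, the components of $\N_{\B}$ are the sets $\bigcup C$, where $C$ is a component of $\N$ other than a loop. If $C=\{A\}$ is a loop, then $\phi\sim_A\psi$ holds by assumption. Therefore
\[
[\N_{\B},\phi]=[\N_{\B},\psi]\iff\phi\sim_{\bigcup C}\psi\ \text{ for every component $C$ of $\N$}.
\]
This condition is the same for $\N$ and $\N^*$, since they have the same components.

Finally, $\rk(\N^*)=k-\rk(\N)$. An element $w$ fixing $F$ satisfies $\sigma\B=\B$ and $[\B,w\phi]=F$, and it acts on our representatives by $(\N,\phi)\mapsto(\sigma\N,w\phi)$. This commutes with $(\N,\phi)\mapsto(\N^*,\phi)$.
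\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a subgroup $H\le\Gamma$ preserves a set $Y\subseteq X$ of elements of rank at most $k$, let $\langle Y\rangle^H_k$ be the polynomial whose coefficient of $t^i$ is the permutation representation of $H$ on the elements of $Y$ of rank $k-i$. We claim that, for every flat $F$ with $k$ blocks and every subgroup $H\le\Gamma_F$,
\begin{equation}\label{eq:claim}
P^H_{\Q/F}(t)=\langle X_F\rangle^H_k
\qquad\text{and}\qquad
Z^H_{\Q/F}(t)=\langle X_{\ge F}\rangle^H_k.
\end{equation}
The theorem is the case where $H=\Gamma$ and $F$ is the minimal flat, whose blocks are the $n$ singletons: then $X_{\ge F}=X$, and $X_F$ consists of the simple members of $X$.

We induct on $k$. If $k=0$, both sets consist of the single class in which every element is a loop, so \eqref{eq:claim} holds. Let $k>0$. Splitting $X_{\ge F}$ into the fibers of $\pi$ gives
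\[
\langle X_{\ge F}\rangle^H_k=\langle X_F\rangle^H_k+\sum_{F'}t^{k-k'}\Ind_{H_{F'}}^H\langle X_{F'}\rangle^{H_{F'}}_{k'},
\]
where $F'$ runs over representatives of the $H$-orbits of flats strictly above $F$, and $k'<k$ is the number of blocks of $F'$. By induction and Definition~\ref{def:KL}(iii), the sum equals $Z^H_{\Q/F}(t)-P^H_{\Q/F}(t)$. Hence
\[
\langle X_{\ge F}\rangle^H_k-Z^H_{\Q/F}(t)=\langle X_F\rangle^H_k-P^H_{\Q/F}(t).
\]
On the left, the coefficients of $t^i$ and $t^{k-i}$ agree, by Proposition~\ref{prop:dual}. The right side has degree less than $k/2$, because a member of $X_F$ has $k$ parallel classes and so has rank greater than $k/2$ by Proposition~\ref{prop:bound}. Therefore both sides vanish.
\end{proof}

\begin{example}
Let $n=3$ and $q=|G|$, and let $F$ have blocks $\{1,2\}$ and $\{3\}$. There are five matroids $\N$ on these two blocks. The connected one, $\U_{1,2}$, gives $q$ elements of $X_{\ge F}$, all fixed by the involution. The other four give one element each, and these are exchanged in pairs. So $Z_{\Q/F}(t)=1+(q+2)t+t^2$.

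This case shows the purpose of the condition $[\B,\phi]=F$. The matroid with three loops has one class of labelings, while its relative dual $\U_{1,2}\oplus\U_{1,1}$ has $q$. The condition selects the one which lies in $X_{\ge F}$.
\end{example}

\section{Final Remarks}\label{sec:final}

\subsection{Comparison with the earlier proof}

Both proofs use the properties of quasi series-parallel matroids in Section~\ref{ssec:qsp}. The proof in \cite[Section~4]{FL26} inducts on $n$, and for that purpose it also uses:
\begin{enumerate}[\normalfont(1)]
\item the structure of the restrictions to flats, and the classification of the $\Gamma$-orbits of flats by type;
\item an isomorphism between the simplification of $\Q/F$ and $\Q_k(G)$;
\item a description of the action of $\Gamma_F$ through this isomorphism;
\item the invariance of equivariant Kazhdan--Lusztig polynomials under simplification \cite[Proposition~3.1]{FL24};
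\item transitivity on labelings, and a stabilizer-preserving matching between orbits of labeled matroids on $[k]$ and on $[n]$.
\end{enumerate}
Proposition~\ref{prop:dual} replaces all five. No orbit or stabilizer is determined in Section~\ref{sec:proof}, and no product in $G$ or $\Gamma$ is computed there.

Step (3) takes some care. The group $\Gamma_F$ can only exchange blocks of equal size, so its image in $\Aut(\Q_k(G))$ can be a proper subgroup of the group stated in \cite[Section~4]{FL26}. This does not affect the conclusion there, for which containment suffices.

\subsection{Contractions}

Equation~\eqref{eq:claim} describes the equivariant polynomials of all contractions $\Q/F$ in terms of the one map $\pi$. The Kazhdan--Lusztig polynomials record its fibers, and the $Z$-polynomials record the preimages of upper intervals. In the setting of Cheng and Liu, the analogous map comes from a small morphism of matroid Schubert varieties \cite[Section~3]{CL}. We do not know whether $\pi$ has a similar geometric origin when $G$ is cyclic.

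\end{document}
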